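\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\begin{document}

\baselineskip=18pt

\newcommand{\psp}{\vspace{0.4cm}}
\newcommand{\pse}{\vspace{0.2cm}}
\newcommand{\ptl}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\lmd}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cU}{{\cal U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bx}{\bar\xi}

\begin{center}{\Large \bf The Classification of Central Simple\\ \vspace{0.15cm} Poisson Algebras and Its Limits}\end{center}
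\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{abstract}{We classify the simple Poisson algebras whose associated simple Lie algebra is finitely-graded, or satisfies a weaker finiteness condition that allows locally-nilpotent derivations. Nothing is assumed about the grading group, the growth or the number of generators. We also prove that no effective classification exists in general: for some $n$, no algorithm decides whether two nondegenerate Poisson brackets on the polynomial algebra in $2n$ variables are isomorphic.}\end{abstract}

\section{Introduction}

By a {\it Poisson algebra} we mean a unital commutative associative algebra $\cA$ with a Lie bracket such that each operator
$$\xi_f=[f,\cdot],\qquad f\in\cA,\eqno(1.1)$$
is a derivation of the product. An ideal stable under all $\xi_f$ is a {\it Poisson ideal}. We call $\cA$ {\it simple} if its bracket is nonzero and its only Poisson ideals are $0$ and $\cA$. In that case the Lie algebra
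$$\cL=\cL(\cA)=\{\xi_f\mid f\in[\cA,\cA]\}\eqno(1.2)$$
is simple (cf. [AA]). It is the derived algebra of $\cA$ modulo the center, so $\cA$ is central simple in the sense of Su and Xu [SX].

A Lie algebra is {\it finitely-graded} if it has a grading by an abelian group with finite-dimensional components. Poisson algebras with this property appear in the work of Kac [K], Osborn [O], and Osborn and Zhao [OZ]. Xu [X] used locally-finite derivations to construct a larger family. Its isomorphism classes were studied in [SX], and those of its Lie algebras by Su [S]. The converse problem is to find {\it all} algebras that satisfy such finiteness conditions. It was solved for derivation-simple commutative algebras by Su, Xu and Zhang [SXZ]. For simple Lie algebras, Mathieu [M] solved it for $\ZZ$-gradings of polynomial growth, and Iohara and Mathieu [IM] for $\ZZ^n$-gradings with one-dimensional components. Here we solve it for Poisson algebras.

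We call a Lie algebra $\cL$ {\it weakly finitely-graded} if it has a grading $\cL=\bigoplus_{g\in G}\cL_g$ by an abelian group, and a finite-dimensional space $N$ of commuting, grading-preserving, locally-nilpotent derivations, such that
$$\dim\cL_g^N<\infty\qquad\mbox{for}\;\;g\in G.\eqno(1.3)$$
The superscript $N$ denotes the subspace killed by $N$. The case $N=0$ is that of finitely-graded algebras. By Jordan decomposition, the condition also holds if $\cL$ has finitely many commuting locally-finite derivations whose common eigenspaces are finite-dimensional.

Our first main result (Theorem 4.1) lists the simple Poisson algebras for which $\cL$ is weakly finitely-graded, and those for which it is finitely-graded. Each is a polynomial algebra over a group algebra. In logarithmic coordinates its bracket is either constant, or a monomial times a constant bracket of rank two. Thus the semigroup algebras used in [OZ] and [X] are forced by a hypothesis on the Lie algebra alone. It is remarked in [SX] that the algebras there are in general not finitely-graded. Corollary 4.2 says exactly which ones are.

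Our second main result (Theorem 5.2) shows that some finiteness condition is necessary. A bracket on $\CC[z_1,...,z_{2n}]$ is {\it nondegenerate} if $\det([z_i,z_j])$ is a nonzero constant. Such a Poisson algebra is simple. We prove that for some $n$ the isomorphism problem for these algebras, and for their Lie algebras, is algorithmically undecidable. The commutative algebra is the same throughout, and the brackets differ from the classical one by a single pair of commuting derivations. We do not know whether the classical bracket itself can be recognized by an algorithm. Nor do we classify the finitely-graded simple Lie algebras that are not of the form (1.2).

The base field $\F$ is algebraically closed of characteristic $0$. We shall use three standard facts.

(F1) A simple Poisson algebra is a domain. Its center $Z=\{f\mid\xi_f=0\}$ is a field, and is also the center of the field of fractions.

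(F2) If $\ptl_1,...,\ptl_r$ are commuting locally-nilpotent derivations of a commutative algebra and $\ptl_i(y_j)=\delta_{ij}$, then the algebra is the polynomial algebra in $y_1,...,y_r$ over $\bigcap_i\ker\ptl_i$.

(F3) If $\ptl$ is a locally-nilpotent derivation of a domain and $u$ divides $\ptl(u)$, then $\ptl(u)=0$.

Section 2 presents the algebras of our list. In Section 3 we recover $\cA$ from $\cL$. The classification is proved in Section 4, and the isomorphism problem is treated in Section 5.

\section{Normalized Forms}

Let $\G$ be a torsion-free abelian group, and let $\F[\G]$ be its group algebra, with basis $\{x^\al\mid\al\in\G\}$. Let $T$ be a finite-dimensional vector space, and let $\phi\neq0$ be a skew-symmetric bilinear form on
$$W=(\F\otimes_{\ZZ}\G)\oplus T\eqno(2.1)$$
such that
$${\rm Rad}\,\phi\cap\G=\{0\},\qquad{\rm Rad}\,\phi\cap T=\{0\}.\eqno(2.2)$$
For $\si\in\G$, define a skew-symmetric biderivation of $\F[\G]\otimes S(T)$ by
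$$[x^\al,x^\be]=\phi(\al,\be)x^{\al+\be+\si},\qquad[t,x^\be]=\phi(t,\be)x^{\be+\si},\qquad[t,t']=\phi(t,t')x^\si\eqno(2.3)$$
for $\al,\be\in\G$ and $t,t'\in T$. On generators, the Jacobi identity reads $\phi(\cdot,\si)\wedge\phi=0$. By (2.2), it holds if and only if
$$\si=0\qquad\mbox{or}\qquad{\rm rank}\,\phi=2.\eqno(2.4)$$
We assume (2.4) and denote the resulting Poisson algebra by $\cP(\G,T,\phi,\si)$. We say that it is of {\it cotangent type} if $\si=0$ and $T=T_1\oplus T_2$ with
$$\phi(\G,\G)=\phi(T_1,T)=\phi(T_2,\G)=0.\eqno(2.5)$$
In this case $\phi$ is nondegenerate on $T_2$, and $t\mapsto\phi(t,\cdot)$ identifies $T_1$ with a subspace $D$ of ${\rm Hom}_{\ZZ}(\G,\F)$.
\psp

{\bf Theorem 2.1}. {\it The Poisson algebra $\cP(\G,T,\phi,\si)$ is simple, and its Lie algebra $\cL$ is weakly finitely-graded. If $T=0$ or the algebra is of cotangent type, then $\cL$ is finitely-graded.}
\psp

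{\it Proof}. For $w\in W$, let $\ptl_w$ be the derivation with $\ptl_w(x^\al)=\phi(w,\al)x^\al$ and $\ptl_w(t)=\phi(w,t)$. These derivations commute, and each element lies in a finite-dimensional subspace stable under all of them. By (2.2), their common eigenvectors are the scalar multiples of the $x^\al$. A nonzero Poisson ideal is stable under them by (2.3), so it contains a unit.

The algebra is graded by the subspaces $x^\al S(T)$, and the bracket has degree $\si$. Hence $\cL$ is $\G$-graded. Let $N$ be spanned by the partial derivatives with respect to a basis of $T$. If $N$ kills $\xi_f$, then $f$ has degree at most one in $T$. This gives (1.3), with $N=0$ when $T=0$. In the cotangent case, refine the grading to $\G\times\ZZ$ by giving $T_1$ degree $2$ and $T_2$ degree $1$. The components are finite-dimensional and the bracket has degree $(0,-2)$.$\qquad\Box$

\section{Recovery of the Product}

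In this section we transfer gradings and derivations from $\cL$ to $\cA$. Results like part (1) below are well known for symplectic manifolds and for algebras of Cartan type (cf. [AG], [Sk], [S]). We need them with no finiteness assumption on $\cA$, so we give a direct proof.
\psp

{\bf Theorem 3.1}. {\it Let $\cA$ and $\cA'$ be simple Poisson algebras.

(1) If $\cL(\cA)\cong\cL(\cA')$, then there are an isomorphism $\psi:\cA\to\cA'$ of commutative algebras and a nonzero central element $c\in\cA'$ such that $\psi([a,b])=c[\psi(a),\psi(b)]$ for $a,b\in\cA$.

(2) Suppose that $\cL=\cL(\cA)$ satisfies (1.3). Then $Z=\F$, and the commutative algebra $\cA$ has a $G$-grading such that, for some $\g\in G$,
$$[\cA_g,\cA_h]\subset\cA_{g+h+\g}\qquad\mbox{for}\;\;g,h\in G.\eqno(3.1)$$
Moreover, $N$ acts on $\cA$ by commuting, grading-preserving, locally-nilpotent derivations of both operations, and $\dim\cA_g^N<\infty$ for $g\in G$.}
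\psp

{\it Proof}. The {\it symbol} of a differential operator $\Delta$ of order at most $k$ on $\cA$ is the polynomial map $\bar\Delta:\cA\to\cA$ that sends $h$ to $1/k!$ times the $k$-fold commutator of $\Delta$ with multiplication by $h$. It is zero exactly when the order is less than $k$, and symbols multiply. Since $\cA$ is a domain, its differential operators form a domain.

Let ${\cal M}$ be the associative algebra of operators on $\cA$ generated by $\cL$. It acts on $\cL$ by $\xi_f\mapsto\xi_{\Delta(f)}$, and this action extends the adjoint action. If $\Delta$ acts as zero, then $\xi_c\Delta\xi_b=0$ for all $b,c$, so $\Delta=0$. Thus ${\cal M}$ is the algebra generated by ${\rm ad}\,\cL$. In particular, isomorphisms, gradings and derivations of $\cL$ extend to ${\cal M}$.

Let $K$ be the field of fractions of $\cA$, and let ${\cal T}$ be the $K$-span of the $\xi_f$. If $\eta_1,...,\eta_r\in{\cal T}$ are independent over $K$, then $\det(\eta_i(h_j))\neq0$ for some $h_j\in\cA$. Hence an element of $S_K({\cal T})$ or $\Lambda^2_K{\cal T}$ is determined by its values on $\cA$. There is a well-defined skew-symmetric $K$-bilinear form on ${\cal T}$,
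$$\omega\Big(\sum_ia_i\xi_{f_i},\sum_jb_j\xi_{g_j}\Big)=\sum_{i,j}a_ib_j[f_i,g_j].\eqno(3.2)$$
Consider the space of operators
$$\cQ={\rm Span}\,\{\xi_f\,a\,\xi_f\mid a,f\in\cA\}.\eqno(3.3)$$
We first establish four claims.
\psp

{\bf Claim 1}. An element of $\cQ$ is determined by its symbol of order two.
\pse

Suppose that $\eta=\sum_jb_j\xi_{e_j}=0$. Expanding $[h,\eta(h')]-[h',\eta(h)]-\eta([h,h'])$ by the Jacobi identity, we get
$$\sum_j\big([h,b_j][e_j,h']-[h',b_j][e_j,h]\big)=0\qquad\mbox{for}\;\;h,h'\in\cA.\eqno(3.4)$$
So $\sum_j\xi_{b_j}\wedge\xi_{e_j}=0$, and (3.2) gives $\sum_j[e_j,b_j]=0$.

Now let $\sum_ja_j\bx_{f_j}^{\,2}=0$. By polarization, $\sum_ja_j[f_j,h]\xi_{f_j}=0$ for each $h$. Therefore $\sum_j[f_j,a_j[f_j,h]]=0$, that is, $\sum_j\xi_{f_j}a_j\xi_{f_j}=0$. This proves the claim.
\psp

Consequently $\cQ$ is a torsion-free $\cA$-module under $a\cdot(\xi_fb\xi_f)=\xi_fab\xi_f$. It is stable under commutators with each $\xi_e$, and
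$$[\xi_e,a\cdot s]=\xi_e(a)\cdot s+a\cdot[\xi_e,s]\qquad\mbox{for}\;\;s\in\cQ.\eqno(3.5)$$

{\bf Claim 2}. The space $\cQ$ is spanned by $\{\xi^2\mid\xi\in\cL\}$.
\pse

Denote this span by $\cQ'$. By (3.5), $I=\{a\in\cA\mid a\cdot\cQ\subset\cQ'\}$ is a Poisson ideal. It suffices to show $I\neq0$.

Let $a,f,g\in\cA$ with $f\neq0$, and put $u=[g,f]$. Then $f^iu=[g,f^{i+1}]/(i+1)\in[\cA,\cA]$. The product $\bx_{f^{3-j}u}\,\bx_{[g,f^ja]}$ is a polynomial in $j$ of degree at most three, in which $j^3$ has coefficient $-au^2\bx_f^{\,2}$. Hence
$$\sum_{j=0}^3(-1)^j\binom{3}{j}\bx_{f^{3-j}u}\,\bx_{[g,f^ja]}=6a[g,f]^2\bx_f^{\,2}.\eqno(3.6)$$
So the $\cA$-module ${\cal N}$ generated by all $[g,f]^2\bx_f^{\,2}$ consists of symbols of elements of $\cQ'$. Fix $g,h$ with $c=[g,h]\neq0$, and replace $f$ by $h+\lmd f$ with $\lmd\in\F$. The coefficients of $1,\lmd,\lmd^2$ show in turn that
$$c^2\bx_h^{\,2},\quad c^3\bx_h\bx_f,\quad c^4\bx_f^{\,2}\ \in\ {\cal N}\qquad\mbox{for}\;\;f\in\cA.\eqno(3.7)$$
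Thus $c^4\in I$ by Claim 1.
\psp

{\bf Claim 3}. Write $s\circ s'=ss'+s's$. A linear map $\varphi:\cQ\to\cQ$ is multiplication by an element of $\cA$ if and only if
$$\varphi(s)\circ s'-s\circ\varphi(s')\in\cQ\qquad\mbox{for}\;\;s,s'\in\cQ.\eqno(3.8)$$

Let $\cU$ be the associative algebra generated by $\cA$ and elements $X_f$, linear in $f\in\cA$, with the relations $X_fa-aX_f=[f,a]$ and $X_fX_g-X_gX_f=X_{[f,g]}$. It acts on $\cA$ with $X_f$ acting as $\xi_f$. Let $\cU_k$ be spanned by the products with at most $k$ factors $X_f$. The associated graded algebra is commutative. The anti-involution given by $a^*=a$ and $X_f^*=-X_f$ acts on $\cU_k/\cU_{k-1}$ as $(-1)^k$. The element
$$v=(X_fabX_f)\circ(X_gcX_g)-(X_fbX_f)\circ(X_gacX_g)\eqno(3.9)$$
lies in $\cU_3$ and is fixed by $*$, so $v\in\cU_2$. After subtracting a sum of terms $X_eb'X_e$, we obtain a fixed element of $\cU_1$, hence an element of $\cA$. It kills $1$, so it is zero. This proves (3.8) for multiplication by $a$.

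Conversely, assume (3.8). The symbols of order four give $\overline{\varphi(s)}\,\bar s'=\bar s\,\overline{\varphi(s')}$ in $S_K({\cal T})$. If $[f,g]\neq0$, then $\bx_f^{\,2}$ and $\bx_g^{\,2}$ are coprime. Hence there is $c\in K$ with $\overline{\varphi(s)}=c\bar s$, first for $s=\xi_f^2$ and then for all $s$. Evaluation gives $c[f,h]^2\in\cA$ for all $f,h$. The brackets generate the unit ideal, and so do their squares. Thus $c\in\cA$.
\psp

{\bf Claim 4}. An $\cL$-invariant skew-symmetric biderivation $\be$ of $\cA$ equals $c[\cdot,\cdot]$ for some $c\in Z$.
\pse

Let $f\notin Z$, and choose $g$ with $u=[g,f]\neq0$. For $q=f^ju$, the expression
$$f^{-j}\big(\xi_q\be(a,b)-\be(\xi_qa,b)-\be(a,\xi_qb)\big)\eqno(3.10)$$
is a polynomial in $j$ that vanishes for all $j\geq0$. Its coefficient of $j^2$ gives $[f,a]\be(f,b)=[f,b]\be(f,a)$. Thus $\be(f,\cdot)=c_f\xi_f$ with $c_f\in K$. By skew-symmetry, $c_f=c_g$ whenever $[f,g]\neq0$. Any two noncentral elements have nonzero bracket with a common third element. So $c_f=c$ is independent of $f$, and $\be=c[\cdot,\cdot]$. By invariance, $c$ commutes with $u$ and $fu$, hence with $f$. Therefore $c\in Z$.
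\psp

By Claims 2 and 3, both $\cQ\subset{\cal M}$ and $\cA\subset{\rm End}\,\cQ$ are defined in terms of the Lie algebra $\cL$. By (3.5), so is the action of $\cL$ on $\cA$. Part (1) now follows from Claim 4.

We turn to part (2). The space $\cQ$ is graded. For $a\in\cA$, each homogeneous component of the operator $s\mapsto a\cdot s$ satisfies (3.8), and so belongs to $\cA$. Only finitely many of them are nonzero on a fixed homogeneous $s\neq0$. Since $\cQ$ is torsion-free, $\cA$ is a $G$-graded algebra. By (3.5), $\cL_g(\cA_h)\subset\cA_{g+h}$.

Each $\ptl\in N$ acts locally-nilpotently on $\cQ$. Its commutator with multiplication by $a$ satisfies (3.8), and defines $\ptl(a)\in\cA$. So $N$ acts on $\cA$ by commuting grading-preserving derivations of the product, with
$$\ptl(a\cdot s)=\ptl(a)\cdot s+a\cdot\ptl(s),\qquad\ptl\xi-\xi\ptl=\ptl(\xi)\quad\mbox{for}\;\;\xi\in\cL.\eqno(3.11)$$
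Taking $s\neq0$ with $\ptl(s)=0$, we see that $\ptl$ is locally-nilpotent on $\cA$.

If $\cL$ kills $a$, then $\xi_a\xi_b=0$ for all $b$, so $a\in Z$. Hence $Z$ is a graded subfield, and $N$ kills it by (F3). For $0\neq\xi\in\cL_g^N$, we have $Z_0\xi\subset\cL_g^N$. So $Z_0=\F$. Suppose that $0\neq z\in Z_g$ with $g\neq0$. If $g$ has finite order, then $z$ is algebraic over $\F$. Otherwise $\bigoplus_iZ_{ig}=\F[z,z^{-1}]$ is a field. Both are impossible, so $Z=\F$.

The homogeneous components of the bracket are $\cL$-invariant skew-symmetric biderivations. By Claim 4, only one of them is nonzero, which is (3.1). For $\ptl\in N$, Claim 4 and (3.11) give $\ptl[a,b]=[\ptl a,b]+[a,\ptl b]+c[a,b]$ with $c\in\F$. Then both $\ptl$ and $\ptl-c$ are locally-nilpotent on $[\cA,\cA]$, so $c=0$.

Finally, fix homogeneous $b,e$ with $[b,e]\neq0$. The map $a\mapsto([a,e],[ab,e])$ is injective. For $a\in\cA_g^N$, both entries have fixed degrees and are killed by all products of $r$ elements of $N$, where $r$ depends only on $b$ and $e$. By (1.3) and induction on $r$, the elements of any $\cL_h$ with this property form a finite-dimensional space. Since $f\mapsto\xi_f$ has kernel $\F$, we get $\dim\cA_g^N<\infty$.$\qquad\Box$

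\section{Classification}

{\bf Theorem 4.1}. {\it Let $\cA$ be a simple Poisson algebra. Then $\cL(\cA)$ is weakly finitely-graded if and only if $\cA$ is isomorphic to some $\cP(\G,T,\phi,\si)$. It is finitely-graded if and only if $\cA$ is isomorphic to such an algebra with $T=0$ or of cotangent type.}
\psp

{\it Proof}. ``$\Longleftarrow$'' This is Theorem 2.1.
\pse

``$\Longrightarrow$'' The argument is a global analogue of Weinstein's splitting theorem [We]. Give $\cA$ the structure of Theorem 3.1 (2). Each $\cA_g$ is a module over the polynomial algebra $S(N)$, on which $N$ acts locally-nilpotently with finite-dimensional socle. Such a module is Artinian [Mat]. We proceed by five claims.
\psp

{\bf Claim 1}. There are $t_1,...,t_k\in\cA_0$ and $\ptl_1,...,\ptl_k\in N$ with $N(t_j)\subset\F$ and $\ptl_i(t_j)=\delta_{ij}$ such that the graded Poisson subalgebra $\cB=\bigcap_i\ker\ptl_i$ satisfies
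$$\cA=\cB[t_1,...,t_k],\qquad\cB_0=\F.\eqno(4.1)$$

The algebra $\cA_0^N$ is a finite-dimensional domain, so it is $\F$. Hence $\{t\in\cA_0\mid N(t)\subset\F\}/\F$ embeds in $N^*$. Let the $t_j$ represent a basis of this space, and choose the $\ptl_i$ dual to them. The first equality follows from (F2). If $\cB_0\neq\F$, then local nilpotence gives $t\in\cB_0\setminus\F$ with $N(t)\subset\F$. This is impossible, since $t$ would be a linear combination of $1,t_1,...,t_k$.
\psp

Set $\G=\{g\in G\mid\cB_g\neq0,\ \cB_{-g}\neq0\}$. For $\al\in\G$, the nonzero elements of $\cB_\al$ are units, so $\dim\cB_\al=1$ and $\G$ is a subgroup. It is torsion-free because $\F$ is algebraically closed and $\cA$ is a domain. As $\F^\times$ is divisible, we can choose nonzero $x^\al\in\cB_\al$ with $x^\al x^\be=x^{\al+\be}$. By the definition of $\G$,
$$g\notin\G,\ \ \cA_g\neq0\quad\Longrightarrow\quad\cA_{\al-g}=0\;\;\mbox{for all}\;\;\al\in\G.\eqno(4.2)$$
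Thus $\fm=\bigoplus_{g\notin\G}\cA_g$ is an ideal, and
$$\cA={\cal R}\oplus\fm,\qquad{\cal R}=\F[\G][t_1,...,t_k],\qquad\cB=\F[\G]\oplus\fn,\qquad\fn=\cB\cap\fm.\eqno(4.3)$$

Suppose that $\fm=0$. The brackets among the $x^\al$ and $t_j$ are homogeneous and lie in $\cB=\F[\G]$. So they have the form (2.3) with $\si=\g$. Condition (2.2) holds because $Z=\F$, and (2.4) is the Jacobi identity. If $N=0$, then $k=0$. This proves the theorem when $\fm=0$. From now on, let $\fm\neq0$.
\psp

{\bf Claim 2}. If $g\notin\G$ and $\cA_g\neq0$, then every derivation of degree $-g$ is locally-nilpotent and kills ${\cal R}$. This applies to $g=-\g$.
\pse

The ideal $\bigcap_i\fm^i$ is stable under all derivations, so it is zero. Since $\cA_h$ is Artinian, $\fm^i\cap\cA_h=0$ for large $i$. For $0\neq y\in\cA_g$, this gives $y^i\cA_{h-ig}=0$, and so $\cA_{h-ig}=0$. The first assertion follows from this and (4.2).

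The ideal $\fm$ is not a Poisson ideal. So there are homogeneous $f\in\cA$ and $y\in\fm$ with $0\neq[f,y]\in\cA_\al$ for some $\al\in\G$. Then $x^{-\al}fy$ is a nonzero element of $\fm$ of degree $-\g$.
\psp

Call homogeneous elements $f_1,y_1,...,f_m,y_m\in\fn$ a {\it canonical system} if $[f_i,y_j]=\delta_{ij}$ and $[f_i,f_j]=[y_i,y_j]=0$.
\psp

{\bf Claim 3}. The lengths of canonical systems are bounded.
\pse

Let $\epsilon:\cB\to\F$ be the algebra homomorphism with $\epsilon(\fn)=0$ and $\epsilon(x^\al)=1$. The form $\la a,b\ra=\epsilon([a,b])$ on $\fn$ is $N$-invariant and satisfies $\la x^\al a,b\ra=\la a,b\ra$. Let $V$ be the quotient of $\fn$ by its radical. A canonical system is linearly independent in $V$, so it suffices to prove $\dim V<\infty$.

The space $V$ is graded by $G/\G$. Its component $V_{g+\G}$ is the image of $\fn\cap\cB_g$, and is paired nondegenerately with $V_{-g-\g+\G}$. Let $E$ run over the finite-dimensional $N$-submodules of $V$. The submodules $V_{g+\G}\cap E^\perp$ have finite codimension in $V_{g+\G}$, and they form a directed family with zero intersection. As $V_{g+\G}$ is Artinian, one of them is zero. So each component is finite-dimensional.

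For $a,b,v,v'\in\fn$, we have
$$\epsilon([v,[v',ab]])=\la v,a\ra\la v',b\ra+\la v,b\ra\la v',a\ra.\eqno(4.4)$$
Hence there is a well-defined $N$-module map $\fn^2\to S^2V$ sending $ab$ to the product of the images of $a$ and $b$. It follows that $\sum_gV_{g+\G}V_{-g-\g+\G}$ is a subquotient of $\cA_{-\g}$. This sum is direct over the unordered pairs of cosets, and an Artinian module is not an infinite direct sum. So $V$ has only finitely many nonzero components.
\psp

Fix a canonical system of maximal length, possibly empty. Let $\cC=\F[\G]\oplus\fc$ be its centralizer in $\cB$, where $\fc=\cC\cap\fn$. The next claim shows in particular that $\cC$ does contain $\F[\G]$.
\psp

{\bf Claim 4}. The canonical system commutes with ${\cal R}$, and
$$\cB=\cC[f_1,y_1,...,f_m,y_m],\qquad[\fc,\fc]\subset\fc.\eqno(4.5)$$

The commuting derivations $\xi_{f_i}$ and $\xi_{y_i}$ have degrees $-\deg y_i$ and $-\deg f_i$. So everything but the inclusion follows from Claim 2 and (F2). If the inclusion fails, then $[f,y]=x^\al$ for some homogeneous $f,y\in\fc$. We get $[x^{-\al}f,y]=1+f[x^{-\al},y]$, and the last term lies in $\fm\cap\cA_0=0$. This contradicts maximality.
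\psp

Put $W_0=(\F\otimes\G)\oplus\sum_j\F t_j$. Define derivations $d_w$, linear in $w\in W_0$, by
$$d_\al=x^{-\al}\xi_{x^\al},\qquad d_{t_j}=\xi_{t_j}.\eqno(4.6)$$
They are derivations of both operations, of degree $\g$. By Claim 2, they are locally-nilpotent and $[{\cal R},{\cal R}]=0$. So they commute with each other. They also commute with $N$ and with all $\xi_{f_i},\xi_{y_i}$, and hence preserve $\cB$ and $\cC$.

For $p\in\cB_{-\g}$, define $\lmd_p\in W_0^*$ by $\lmd_p(w)=d_w(p)\in\cB_0=\F$. The space of all $\lmd_p$ is a quotient of the Artinian module $\cB_{-\g}$ on which $N$ acts trivially. So it is finite-dimensional. Choose $p_1,...,p_r\in\cC_{-\g}$ such that the $\lmd_{p_j}$ form a basis of $\{\lmd_p\mid p\in\cC_{-\g}\}$, and choose $w_i\in W_0$ with $d_{w_i}(p_j)=\delta_{ij}$. By (F2),
$$\cC={\cal E}[p_1,...,p_r],\qquad{\cal E}=\cC\cap\bigcap_i\ker d_{w_i}=\F[\G]\oplus\fe,\qquad\fe={\cal E}\cap\fc.\eqno(4.7)$$

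{\bf Claim 5}. $\fe=0$.
\pse

The spaces $[\fe,\fe]$ and $[p_j,\fe]$ are killed by the $d_{w_i}$ and lie in $\fc$ by (4.5). So they lie in $\fe$. Also $d_w(\fe)\subset{\cal E}$ for $w\in W_0$. Suppose that $d_w(e)=x^\al$ for a homogeneous $e\in\fe$. Then $p=x^{-\al}e\in\cC_{-\g}$ has $\lmd_p\neq0$ and $\lmd_p(w_i)=0$ for all $i$, contrary to the choice of the $p_j$. Hence $d_w(\fe)\subset\fe$. By (4.1), (4.5) and (4.7), we have checked on generators that $\cA\fe$ is a Poisson ideal. It is contained in $\fm$, so it is zero.
\psp

Thus $\cA$ is the polynomial algebra over $\F[\G]$ in the $t_j,p_j,f_i,y_i$. We have $[p_i,p_j]\in{\cal E}_{-\g}=0$. So all brackets of generators have the form (2.3) with $\si=0$, and (2.2) holds because $Z=\F$. If $N=0$, there are no $t_j$, and (2.5) holds with $T_1$ spanned by the $p_j$ and $T_2$ by the $f_i,y_i$.$\qquad\Box$
\psp

In the following corollary and its proof, we use the notation of [SX, Section 2]. In particular, $\phi$ is the form on $\G$ defined there.
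\psp

{\bf Corollary 4.2}. {\it Let $\cA=\cP(\vec\ell,\G,{\cal J},\si,\phi)$ be one of the central simple Poisson algebras of [SX]. Then $\cL(\cA)$ is finitely-graded if and only if one of the following holds:

(a) $\vec\ell=0$;

(b) $\phi=0$ and $\vec\ell=(0,1,0,0,0,0,0)$;

(c) $\phi=0$ and $\vec\ell=(0,0,0,0,\ell_5,0,\ell_7)$.}
\psp

{\it Proof}. The sufficiency follows from Theorem 2.1 and the bracket formula [SX, (3.2)].

For the necessity, we first check that $\cA$ is simple. Let $I\neq0$ be a Poisson ideal. Since differential operators on $\cA$ form a domain, $[I,\cA]$ is not central. So its image in the simple Lie algebra $\cL$ is everything, and $[\cA,[\cA,\cA]]\subset I$. By [SX, (2.26), (3.2)], some bracket $u=[b,c]$ is a unit. Then $2u^2=[b,[b,c^2]]-2c[b,u]\in I$, so $I=\cA$.

Now apply Theorem 4.1. If $\cA$ is spanned by units, then only $\ell_2$ can be nonzero, and $T=0$. There is then a unit $z$ with $[u,v]\in\F zuv$ for all units $u,v$. This forces (a) or (b).

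Otherwise $\cA$ is of cotangent type. Its units commute, so $\phi=0$ and $\ell_1=\ell_2=\ell_3=0$. In cotangent type, the centralizer of the units is $\F[\G]\otimes S(T_2)$, whose center is spanned by units. For $p\in I_6$, the element $t_p$ would lie in this center. So $\ell_6=0$.

Let $E$ be the derivation that acts as $0,1,1/2$ on $\F[\G],T_1,T_2$, respectively. It lies in $\sum_a\cA\xi_a$ and satisfies $E[a,b]=[Ea,b]+[a,Eb]-[a,b]$. Put $\vartheta=\omega(E,\cdot)$. Then
$$\omega(\eta,\eta')=\eta(\vartheta(\eta'))-\eta'(\vartheta(\eta))-\vartheta([\eta,\eta'])\qquad\mbox{for}\;\;\eta,\eta'\in\sum_a\cA\xi_a,\eqno(4.8)$$
since both sides are $\cA$-bilinear and agree on the $\xi_a$. Suppose that $p\in I_4$. With $d_\al$ as in (4.6), take
$$\eta=\xi_{t_p}-d_{1_{[p]}}=\ptl^*_{\bar p},\qquad\eta'=\xi_{t_{\bar p}}-d_{1_{[\bar p]}}=-\ptl^*_p.\eqno(4.9)$$
The left side of (4.8) is $-1$. The right side has no component of degree $0\in\G$, because $\eta$ and $\eta'$ are commuting grading operators. Hence $\ell_4=0$.$\qquad\Box$

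\section{Isomorphism Classes}

In the finitely-graded case, the isomorphism classes can be read from the units, as in [SX].
\psp

{\bf Theorem 5.1}. {\it The algebras $\cP(\G,0,\phi,\si)$ and $\cP(\G',0,\phi',\si')$ are isomorphic if and only if there are a group isomorphism $\tau:\G\to\G'$ and $c\in\F^\times$ such that $\tau(\si)=\si'$ and $\phi'(\tau\al,\tau\be)=c\phi(\al,\be)$, where $c=1$ if $\si=0$. Two algebras of cotangent type are isomorphic if and only if $\dim T=\dim T'$ and some isomorphism $\G\to\G'$ carries $D$ to $D'$. No algebra is of both kinds.}
\psp

{\it Proof}. The units are the nonzero scalar multiples of the $x^\al$. So an isomorphism sends $x^\al$ to $\chi(\al)x^{\tau(\al)}$, where $\chi$ is a character, and it preserves the transcendence degree $\dim T$ over $\F[\G]$. In cotangent type, $T\neq0$. When $T=0$, the map preserves (2.3) exactly when the stated conditions hold with $c=\chi(\si)$. If $\si\neq0$, then $\chi(\si)$ can be any element of $\F^\times$. In cotangent type, $D$ is the set of all $\lmd$ for which some $a$ satisfies $[a,x^\al]=\lmd(\al)x^\al$ for all $\al$. So $D$ is preserved. Conversely, $\G$, $D$ and $\dim T$ determine the bracket.$\qquad\Box$
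\psp

Without a finiteness condition the situation is different. For the rest of the paper, $\F=\CC$.
\psp

{\bf Theorem 5.2}. {\it There are an integer $n$ and a nondegenerate Poisson algebra $\cA'$ on $\CC[z_1,...,z_{2n}]$ with the following property. Given a nondegenerate Poisson algebra $\cA$ on $\CC[z_1,...,z_{2n}]$ by polynomials $[z_i,z_j]$ with rational coefficients, no algorithm decides whether $\cA\cong\cA'$. Likewise, no algorithm decides whether the simple Lie algebras $\cL(\cA)$ and $\cL(\cA')$ are isomorphic.}
\psp

We shall quote three results. Let $\Pi$ be the fundamental group of a closed orientable surface of genus $g\geq3$, and let $\Xi$ be the variety of characters of representations $\Pi\to SL_2(\CC)$. It is an irreducible affine variety of dimension $6g-6$, defined over $\mathbb{Q}$, and finitely many traces serve as coordinates on it.

(R1) (Adian and Rabin; cf. [R], [Mi].) There are $s\geq r\geq2$ such that no algorithm decides whether a presentation with $r$ generators and $s$ relators defines the trivial group. The numbers can be fixed because the construction starts from one group with unsolvable word problem.

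(R2) (March\'e and Simon [MS].) Every automorphism of $\Xi$ is induced by $\rho\mapsto\varepsilon\cdot(\rho\circ\tau)$ for some $\tau\in{\rm Aut}\,\Pi$ and some homomorphism $\varepsilon:\Pi\to\{\pm1\}$.

(R3) (Whang [Wh, Theorem 1.1].) The images of all nonconstant morphisms $\CC\to\Xi$ lie in a countable union of proper closed subvarieties.
\psp

{\it Proof of Theorem 5.2}. Let $m\geq0$ and $n=m+2$. Put $\cB=\CC[w_1,...,w_m,p_1,...,p_m]$. Let $\{\cdot,\cdot\}$ be the classical bracket on $\cB[u_1,v_1,u_2,v_2]$, with conjugate pairs $\{w_j,p_j\}=\{v_i,u_i\}=1$. For $F\in\CC[w]$, set
$$h_i=u_iv_i,\qquad Y_i=\{h_i,\cdot\}=u_i\ptl_{u_i}-v_i\ptl_{v_i},\qquad X=\{Fh_1,\cdot\}=FY_1+h_1\{F,\cdot\}.\eqno(5.1)$$
Since $X$ and $Y_2$ are commuting derivations of both operations,
$$[a,b]=\{a,b\}+X(a)Y_2(b)-Y_2(a)X(b)\eqno(5.2)$$
is a Poisson bracket. Denote this Poisson algebra by $\cA_F$. For constant $F$, (5.2) is the familiar twist by a skew-symmetric form on a grading group, as used in [X]. We have
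$$\{a,\cdot\}=\xi_a-X(a)\xi_{h_2}+Y_2(a)\xi_{Fh_1}.\eqno(5.3)$$
So all partial derivatives lie in $\sum_a\cA_F\xi_a$. Hence $\cA_F$ is nondegenerate and simple, with center $\CC$.

Let $\Lambda_F$ be the set of $a\in\cA_F$ for which $\xi_a$ is locally-nilpotent. We shall use its centralizer, which is a Poisson version of the invariant of Makar-Limanov [ML].
\psp

{\bf Claim 1}. If $F\neq0$, then $\CC[w]\subset\Lambda_F\subset\{a\in\cB\mid\{F,a\}=0\}$.
\pse

If $a\in\cB$ and $\{F,a\}=0$, then $\xi_a=\{a,\cdot\}$. This gives the first inclusion.

The eigenvalues of $(Y_1,Y_2)$ define a $\ZZ^2$-grading by weights, which the bracket respects. Let $0\neq a\in\Lambda_F$ have weight $(k_1,k_2)$. Assign the degrees $\deg w_j=0$, $\deg p_j=3$ and $\deg u_i=\deg v_i=1$. Then $\{\cdot,\cdot\}$ and $h_1\{F,\cdot\}$ lower the degree. If $a^+$ is the part of $a$ of highest degree, then
$$\xi_a=Fa^+(k_1Y_2-k_2Y_1)+(\mbox{derivations of degree less than }\deg a^+).\eqno(5.4)$$
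The first term is therefore locally-nilpotent. Applying (F3) to $u_1$ and $u_2$, we get $k_1=k_2=0$.

Now let $a\in\Lambda_F$ be arbitrary. Its highest and lowest weight components in the lexicographic order lie in $\Lambda_F$. So $a$ has weight zero, that is, $a\in\cB[h_1,h_2]$. Then
$$[a,u_1]=\frac{\ptl a}{\ptl h_1}u_1,\qquad[a,u_2]=\Big(\frac{\ptl a}{\ptl h_2}+h_1\{F,a\}\Big)u_2.\eqno(5.5)$$
Both vanish by (F3). The first equation says that $a$ is independent of $h_1$. The second then gives $\ptl a/\ptl h_2=0$ and $\{F,a\}=0$.
\psp

{\bf Claim 2}. If $F,F'\neq0$ and $\cL(\cA_F)\cong\cL(\cA_{F'})$, then a polynomial automorphism of $\CC^{2n}$ carries the zero set of $F$ onto that of $F'$.
\pse

By Theorem 3.1 (1), it suffices to describe the zero set of $F$ in terms of the product and of the bracket up to a scalar. Let $\cC$ be the centralizer of $\Lambda_F$. By Claim 1, $\cC$ contains $F,u_i,v_i$ and lies in $\CC[w,u,v]$. Each $\xi_a$ with $a\in\Lambda_F$ preserves $\cB$, so
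$$\cC=\cC_0[u_1,v_1,u_2,v_2],\qquad F\in\cC_0=\cC\cap\CC[w].\eqno(5.6)$$
Let $\mathfrak{q}$ be the maximal ideal of a point of $\CC^{2n}$ at which $F$ has the value $\lmd$. Then $\cC/(\mathfrak{q}\cap\cC_0)\cC$ is the algebra $\cA_\lmd$ with $m=0$. All these quotients have center $\CC$, so $\cC_0$ is the center of $\cC$. Thus the quotient is intrinsically attached to the point. By Claim 1, $\Lambda_\lmd=\CC$ if $\lmd\neq0$, while $u_1\in\Lambda_0$. This gives the required description.
\psp

We now attach a polynomial $F$ to each presentation $H=\la a_1,...,a_r\mid R_1,...,R_s\ra$ as in (R1). We use Mihailova's subgroup in the way Miller [Mi] did for the generation problem. Embed the free group $\Phi$ on $a_1,...,a_r$ in $SL_2(\ZZ)$. It acts irreducibly on $\CC^2$ and does not contain $-1$. Take $g=3r+s$. Viewing the surface as the boundary of a handlebody, we get a surjection from $\Pi$ onto a free group of rank $g$. Send a basis of the latter to the elements
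$$(a_1,a_1),...,(a_r,a_r),\ (1,R_1),...,(1,R_s),\ (1,1),...,(1,1)\eqno(5.7)$$
of $\Phi\times\Phi$. This defines $\rho=(\rho_1,\rho_2):\Pi\to\Phi\times\Phi$. Its image consists of the pairs whose entries are equal in $H$. Both $\rho_i$ are onto, so
$$H=1\quad\Longleftrightarrow\quad\rho\mbox{ is onto}\quad\Longleftrightarrow\quad\ker\rho_1\cdot\ker\rho_2=\Pi.\eqno(5.8)$$

Embed $\Xi$ in $\CC^e\times\{0\}\subset\CC^{2e}$ by $e$ traces. The characters $\chi_1,\chi_2$ of $\rho_1,\rho_2$ are points with computable integer coordinates. In $\CC[x_1,...,x_{2e},t]$, let $J$ be the product of the ideals of the three subvarieties whose union is
$$\Omega=(\Xi\times\{0\})\cup(\{\chi_1\}\times\CC)\cup(\{\chi_2\}\times\CC).\eqno(5.9)$$
From fixed equations of $\Xi$, we compute generators $f_1,...,f_k$ of $J^2$ with rational coefficients, where $k$ does not depend on $H$. Put
$$w=(x_1,...,x_{2e},t,y_1,...,y_{2k}),\qquad F=\sum_{i=1}^ky_if_i.\eqno(5.10)$$
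Then $n$ does not depend on $H$. Fix one presentation of the trivial group with $r$ generators and $s$ relators, and put a prime on the objects attached to it. Let $\cA'=\cA_{F'}$.
\psp

{\bf Claim 3}. If $H=1$, then $\cA_F\cong\cA'$.
\pse

The first $r+s$ entries of (5.7) generate $\Phi\times\Phi$. By Nielsen transformations, we can replace the last $2r$ entries by the $(a_i,1)$ and $(1,a_i)$, and then the first $r+s$ entries by $(1,1)$. The same holds for $\rho'$. Nielsen transformations are induced by homeomorphisms of the handlebody, so $\rho'=\rho\circ\tau$ for some $\tau\in{\rm Aut}\,\Pi$. Thus an automorphism $\theta$ of $\Xi$ sends $\chi_i$ to $\chi_i'$ for $i=1,2$.

Extend $\theta$ and $\theta^{-1}$ to polynomial maps $P,Q:\CC^e\to\CC^e$. Then
$$(x,x')\mapsto\big(x'+P(x),\ x-Q(x'+P(x))\big)\eqno(5.11)$$
is an automorphism of $\CC^{2e}$ extending $\theta$. After this change of variables, the rows $f=(f_i)$ and $f'=(f_i')$ generate the same ideal. Invertible column operations take $(f,0)$ to $(f,f')$, then to $(0,f')$, and then to $(f',0)$. So an automorphism of $\CC[w]$ takes $F$ to $F'$. Its cotangent lift is a Poisson automorphism of $\cB$. Extending it by fixing the $u_i$ and $v_i$, we get $\cA_F\cong\cA_{F'}$.
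\psp

{\bf Claim 4}. If $\cL(\cA_F)\cong\cL(\cA')$, then $H=1$.
\pse

The $f_i$ have no common factor, because $\Omega$ has codimension at least two. So $F$ is irreducible. Since $\ptl F/\ptl y_i=f_i$ for $i\leq k$ and $f_i\in J^2$, the singular locus of the hypersurface $F=0$ in $\CC^{2n}$ is $\Omega\times\CC^M$, where $M=2n-2e-1$. By Claim 2, it is isomorphic to $\Omega'\times\CC^M$.

The only component of maximal dimension is $\Xi\times\CC^M$, and the other components meet it in $\{\chi_1,\chi_2\}\times\CC^M$. We obtain an automorphism $\Psi$ of $\Xi\times\CC^M$ that carries this set onto $\{\chi_1',\chi_2'\}\times\CC^M$. We now use the argument of Iitaka and Fujita [IF]. Let ${\rm pr}$ be the projection to $\Xi$. The points that ${\rm pr}\circ\Psi$ maps outside the countable union in (R3) are Zariski dense. On the fiber of ${\rm pr}$ through such a point, ${\rm pr}\circ\Psi$ is constant. So it is constant on every fiber, and the same holds for $\Psi^{-1}$. Hence $\Psi$ induces an automorphism of $\Xi$ that carries $\{\chi_1,\chi_2\}$ onto $\{\chi_1',\chi_2'\}$.

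By (R2), after possibly exchanging $\rho_1'$ and $\rho_2'$, the representations $\rho_i'$ and $\varepsilon\cdot(\rho_i\circ\tau)$ have the same character for $i=1,2$. They are irreducible, so they are conjugate. Comparing the preimages of $\{\pm1\}$, we get $\ker\rho_i'=\tau^{-1}(\ker\rho_i)$. Then $H=1$ by (5.8).
\psp

By Claims 3 and 4, each of the conditions $\cA_F\cong\cA'$ and $\cL(\cA_F)\cong\cL(\cA')$ is equivalent to $H=1$. The bracket of $\cA_F$ is computable from the presentation of $H$, so the theorem follows from (R1).$\qquad\Box$

\vspace{0.7cm}

\noindent{\Large \bf References}

\begin{description}

\item[{[AA]}] A. Alahmadi and H. Alsulami, Simplicity of Lie algebras of Poisson brackets, arXiv:1905.13571.

\item[{[AG]}] C. J. Atkin and J. Grabowski, Homomorphisms of the Lie algebras associated with a symplectic manifold, {\it Compositio Math.} {\bf 76} (1990), 315-349.

\item[{[IF]}] S. Iitaka and T. Fujita, Cancellation theorem for algebraic varieties, {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 24} (1977), 123-127.

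\item[{[IM]}] K. Iohara and O. Mathieu, Classification of simple Lie algebras on a lattice, {\it Proc. London Math. Soc.} {\bf 106} (2013), 508-564.

\item[{[K]}] V. G. Kac, A description of filtered Lie algebras whose associated graded Lie algebras are of Cartan types, {\it Math. USSR-Izv.} {\bf 8} (1974), 801-835.

\item[{[ML]}] L. Makar-Limanov, On the hypersurface $x+x^2y+z^2+t^3=0$ in $\CC^4$ or a $\CC^3$-like threefold which is not $\CC^3$, {\it Israel J. Math.} {\bf 96} (1996), 419-429.

\item[{[MS]}] J. March\'e and C.-L. Simon, Automorphisms of character varieties, {\it Ann. H. Lebesgue} {\bf 4} (2021), 591-603; arXiv:1909.12539.

\item[{[M]}] O. Mathieu, Classification of simple graded Lie algebras of finite growth, {\it Invent. Math.} {\bf 108} (1992), 455-519.

\item[{[Mat]}] E. Matlis, Injective modules over Noetherian rings, {\it Pacific J. Math.} {\bf 8} (1958), 511-528.

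\item[{[Mi]}] C. F. Miller III, {\it On Group-Theoretic Decision Problems and Their Classification}, Ann. of Math. Studies {\bf 68}, Princeton University Press, 1971.

\item[{[O]}] J. M. Osborn, New simple infinite-dimensional Lie algebras of characteristic 0, {\it J. Algebra} {\bf 185} (1996), 820-835.

\item[{[OZ]}] J. M. Osborn and K. Zhao, Generalized Poisson brackets and Lie algebras of type $H$ in characteristic 0, {\it Math. Z.} {\bf 230} (1999), 107-143.

\item[{[R]}] M. O. Rabin, Recursive unsolvability of group theoretic problems, {\it Ann. of Math.} {\bf 67} (1958), 172-194.

\item[{[Sk]}] S. Skryabin, Degree one cohomology for the Lie algebras of derivations, {\it Lobachevskii J. Math.} {\bf 14} (2004), 69-107.

\item[{[S]}] Y. Su, Poisson brackets and structure of nongraded Hamiltonian Lie algebras related to locally-finite derivations, {\it Canad. J. Math.} {\bf 55} (2003), 856-896.

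\item[{[SX]}] Y. Su and X. Xu, Central simple Poisson algebras, arXiv:math/0011086.

\item[{[SXZ]}] Y. Su, X. Xu and H. Zhang, Derivation-simple algebras and the structures of Lie algebras of Witt type, {\it J. Algebra} {\bf 233} (2000), 642-662.

\item[{[We]}] A. Weinstein, The local structure of Poisson manifolds, {\it J. Differential Geom.} {\bf 18} (1983), 523-557.

\item[{[Wh]}] J. P. Whang, Nonlinear descent on moduli of local systems, {\it Israel J. Math.} {\bf 240} (2020), 935-1004; arXiv:1710.01848.

\item[{[X]}] X. Xu, New generalized simple Lie algebras of Cartan type over a field with characteristic 0, {\it J. Algebra} {\bf 224} (2000), 23-58.

\end{description}
\end{document}
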